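\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the He--Xiong theorem]{A short proof of the He--Xiong theorem on Hurwitz continued fractions of rational approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Xiong determined the Hausdorff and packing dimensions of the set of complex numbers whose Hurwitz continued fraction differs in arbitrarily many places from those of its $\psi$-good rational approximations. We give a short proof of their theorem that uses nothing about Hurwitz continued fractions beyond the definition. The main step shows that \emph{every} Gaussian rational can be moved slightly, with its denominator growing by a bounded factor, to a rational whose digits differ in $k$ places from those of all points of an adjacent half-disc. The proof also shows that the set is residual.
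\end{abstract}

\maketitle

\section{Introduction}

Let $F=\{x+iy:-\frac12\le x,y<\frac12\}$, with interior $F^\circ$. For complex $z$, let $[z]$ be the Gaussian integer with $z-[z]\in F$. The Hurwitz map is $Tz=1/z-[1/z]$ on $F\setminus\{0\}$. The \emph{digits} (partial quotients) of $z\in F$ are $a_n(z)=[1/T^{n-1}z]$, defined as long as $T^{n-1}z\ne0$; see \cite{Hu}.

A \emph{rational} is an element of $\Q(i)$. Its \emph{height} is $H(p/q)=|q|$, where $p,q\in\Z[i]$ are coprime. Distinct rationals of height at most $Q$ are at least $Q^{-2}$ apart. For a nonzero rational $r\in F$,
\begin{equation}\label{eq:H}
H(Tr)=H(1/r)=|r|\,H(r).
\end{equation}
Since $|r|\le1/\sqrt2$, a rational has only finitely many digits.

Let $\dd(z,r)$ be the number of indices $n$ for which $a_n(z)$ and $a_n(r)$ both exist and differ. Let $\psi:(0,\infty)\to(0,\infty)$ be nonincreasing and tend to $0$, and put
\[
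\lambda=\liminf_{x\to\infty}\frac{-\log\psi(x)}{\log x}\in[0,\infty].
\]
Let $E(\psi)$ be the set of irrational $z\in F$ for which there are rationals $r_k\in F$ with
\[
|z-r_k|\le\psi(H(r_k))\qquad\text{and}\qquad \dd(z,r_k)\to\infty .
\]
Such a sequence has infinitely many distinct terms. Allowing unreduced fractions gives the same set, because $\psi$ is nonincreasing. Let $W(\psi)\supset E(\psi)$ be the set of $z\in F\setminus\{0\}$ with $|z-p/q|\le\psi(|q|)$ for infinitely many pairs $p,q\in\Z[i]$.

\begin{theorem}[He and Xiong {\cite[Theorems 1.1 and 1.2]{HX}}]\label{thm}
For every such $\psi$,
\[
\dim_H E(\psi)=\dim_H W(\psi)=\min(4/\lambda,2),\qquad
\dim_P E(\psi)=\dim_P W(\psi)=2 .
\]
\end{theorem}

\subsection*{Previous work}
For $\psi(x)=x^{-\lambda}$, the formula for $\dim_H W(\psi)$ is the complex Jarn\'ik--Besicovitch theorem; see Dodson and Kristensen \cite{DK}. Later papers treat exact approximation order \cite{HX2,BGN} and the geometry and metric theory of the Hurwitz algorithm \cite{BGH}. For $E(\psi)$, the only proof we know is the original one.

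That proof works with cylinders, the sets of points with prescribed initial digits. It uses the monotonicity and exponential growth of the denominators of convergents (Hurwitz; Dani and Nogueira), Lakein's approximation bound, and the classification of regular cylinders into thirteen types. It then computes the shapes of certain cylinders, proves two counting estimates for full cylinders with bounded digits, and estimates a measure in three ranges of scales.

\subsection*{What is new}
We replace all of this cylinder theory by the following statement, which we prove directly from the definition of $T$.

\begin{proposition}\label{prop}
For each $k\ge1$ there is $C_k>0$ with the following property. For every rational $r\in F^\circ$ there is a rational $r^*\in F^\circ$ with
\[
|r^*-r|\le\frac1{20H(r)^2},\qquad H(r^*)\le C_kH(r),
\]
and an open half-disc in $F^\circ$, with centre $r^*$ and radius $1/(C_kH(r)^2)$, on which $\dd(\cdot,r^*)\ge k$.
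\end{proposition}

Because this holds for every $r$, we only have to count rationals in a disc, and never strings of digits. The Hausdorff dimension then follows from a single measure estimate, and the packing dimension from Baire's theorem. We also obtain two facts not stated in \cite{HX}: the set $E(\psi)$ is residual in $F$, and both dimension formulas hold in every nonempty open subset of $F^\circ$.

The idea of using rationals on the lines $\Im z=\pm\frac12$ is due to He and Xiong, and Lemma~\ref{lem:edge} is a variant of their example with a shorter proof. The Cantor construction in Section~\ref{sec:dim} is the classical one for well-distributed points, which goes back to Jarn\'ik and to Baker and Schmidt \cite{BS}. We give it in full. From dimension theory we quote only two textbook facts \cite[Chapters 3 and 4]{Fa}.
\begin{itemize}
\item If a compact set $K$ carries a probability measure $\nu$ with $\nu(X)\le C(\operatorname{diam}X)^s$ for all Borel sets $X$ of small diameter, then $\dim_HK\ge s$ (the mass distribution principle).
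\item A plane set of packing dimension less than $2$ is a countable union of sets of upper box dimension less than $2$. These are nowhere dense, so the set is meagre.
\end{itemize}

\section{Proof of Proposition~\ref{prop}}

Near a rational $p/q$ we use the coordinate $w$ given by $z=p/q+1/(q^2w)$. One step of the algorithm changes $w$ only by a sign and a translation. We show that a whole quadrant in this coordinate passes through the algorithm without being cut.

The \emph{grid} is the set of $z$ with $2\Re z\in\Z$ or $2\Im z\in\Z$. A connected set that misses the grid lies in a single square $a+F^\circ$ with $a\in\Z[i]$.

\begin{lemma}\label{lem:grid}
Let $p,q\in\Z[i]$ be coprime, $q\ne0$. If $|w|>2$ and $w\notin\R\cup i\R$, then $z=p/q+1/(q^2w)$ is not on the grid.
\end{lemma}

\begin{proof}
Suppose that $2\Re(uz)=m\in\Z$ with $u\in\{1,i\}$. Multiplying by $|q|^2$ gives
\[
mq\bar q-up\bar q-\bar u\bar pq=2\Re\frac{u\bar q}{qw}.
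\]
The left side is an integer and the right side has modulus less than $1$, so both vanish. From the left side, $q$ divides $p\bar q$. Hence $q$ divides $\bar q$, and $\bar q/q\in\{\pm1,\pm i\}$. The vanishing of the right side now gives $w\in\R\cup i\R$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quad}
Let $p/q\in F^\circ$ be in lowest terms, and put
\[
g(w)=\frac pq+\frac1{q^2w},\qquad V=\{w:\Re w>4,\ \Im w>4\}.
\]
Then $g(V)\subset F^\circ$, and there are $n\ge0$, $\eps\in\{\pm1\}$ and a rational $t$ with $|t|<2$ such that
\[
T^ng(w)=\frac{\eps}{w+t}\qquad\text{for all }w\in V.
\]
Moreover, $H(g(w))=|qw|\,H(w+t)$ for all rational $w\in V$.
\end{lemma}

\begin{proof}
The set $g(V)$ is connected, misses the grid by Lemma~\ref{lem:grid}, and accumulates at $p/q$. So it lies in $F^\circ$.

We run the Euclidean algorithm, starting from $q_0=q$, $q_1=p$ and $t_0=0$. Suppose that, up to some index $j$, we have coprime pairs $q_j,q_{j+1}$ and rationals $t_j$ with $|t_j|<2$ such that
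\begin{equation}\label{eq:ind}
T^jg(w)=\frac{q_{j+1}}{q_j}+\frac{(-1)^j}{q_j^2(w+t_j)}\qquad(w\in V).
\end{equation}
This holds for $j=0$. The left side lies in $F$, so letting $w\to\infty$ gives $|q_{l+1}|^2\le|q_l|^2/2$ for all $l\le j$.

If $q_{j+1}\ne0$, put $t_{j+1}=t_j+(-1)^j/(q_jq_{j+1})$. Since $|q_{j+1}|\ge1$,
\[
|t_{j+1}|\le\sum_{l=0}^j|q_{l+1}|^{-2}\le\sum_{l=0}^j2^{-(j-l)}<2 .
\]
We can rewrite \eqref{eq:ind} as
\begin{equation}\label{eq:step}
T^jg(w)=\frac{q_{j+1}(w+t_{j+1})}{q_j(w+t_j)},
\qquad\text{so}\qquad
\frac1{T^jg(w)}=\frac{q_j}{q_{j+1}}+\frac{(-1)^{j+1}}{q_{j+1}^2(w+t_{j+1})}.
\end{equation}
The real and imaginary parts of $w+t_{j+1}$ exceed $2$. By Lemma~\ref{lem:grid}, the connected set $\{1/T^jg(w):w\in V\}$ misses the grid, so it lies in one square $a+F^\circ$. Thus \eqref{eq:ind} holds for $j+1$, with $q_{j+2}=q_j-aq_{j+1}$.

Since the integers $|q_j|^2$ decrease, we reach an index $n$ with $q_{n+1}=0$. Then $q_n$ is a unit, and \eqref{eq:ind} is the required formula, with $t=t_n$ and $\eps=(-1)^n/q_n^2$.

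For rational $w$, apply \eqref{eq:H} $n$ times. By \eqref{eq:step} the product telescopes:
\[
|w+t|\,H(w+t)=H(T^ng(w))=H(g(w))\prod_{j<n}|T^jg(w)|=H(g(w))\,\frac{|w+t|}{|qw|}.
\]
This gives the height formula.
\end{proof}

Next we need, for each $k$, one rational whose digits differ from those of its neighbours in $k$ places. Define
\[
x_0=0,\qquad x_k=\frac1{4(3+x_{k-1})},\qquad \xi_k=x_k-\frac i2 .
\]
Then $0\le x_k\le1/12$, and $\xi_k$ is a rational on the bottom edge of $F$.

\begin{lemma}\label{lem:edge}
The digits $a_2,a_4,\dots,a_{2k}$ of $\xi_k$ all equal $3+i$. For every $z\in F^\circ$ close enough to $x_k+i/2$ or to $x_k-i/2$, the digits $a_2,a_4,\dots,a_{2k}$ all equal $3$.
\end{lemma}

\begin{proof}
We use induction on $k$; there is nothing to prove for $k=0$. Let $k\ge1$ and $z=y+\sigma i/2\in F$, where $\sigma=\pm1$ and $y$ is a complex number close to $x_k$. Put
\[
y'=\frac1{4y}-3,\qquad z'=y'-\frac{\sigma i}2 ,
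\]
so that $y'$ is close to $x_{k-1}$. Then
\[
\frac1z=\frac{-2\sigma i}{1-2\sigma iy}=-2\sigma i+\frac1{3+z'} .
\]
Since $|3+z'|>2$, it follows that $1/Tz=3+z'$.

If $z=\xi_k$, then $z'=i+\xi_{k-1}$. So $a_2=3+i$ and $T^2z=\xi_{k-1}$.

If $z\in F^\circ$, then $\sigma\Im y<0$. Hence $\sigma\Im y'>0$, and $z'\in F^\circ$. So $a_2=3$, and $T^2z=z'$ is a point of $F^\circ$ close to $x_{k-1}-\sigma i/2$.

In both cases the induction hypothesis applies to $T^2z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Choose $\eta\in(0,\frac14)$, depending only on $k$, so that distance less than $\eta$ is close enough in Lemma~\ref{lem:edge}. Apply Lemma~\ref{lem:quad} to $r=p/q$, and set
\[
b=20+20i,\qquad w^*=b+\eps\xi_k-t,\qquad r^*=g(w^*).
\]
Since $|w^*-b|<3$, the disc $|w-w^*|<\eta$ lies in $V$, and $20<|w^*|<32$. Hence
\[
|r^*-r|\le\frac1{20|q|^2},\qquad H(r^*)=|qw^*|\,H(\xi_k)\le32H(\xi_k)\,|q| .
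\]

For $w=w^*+\eps\zeta$ with $|\zeta|<\eta$, we have $1/T^ng(w)=\eps b+\xi_k+\zeta$. Taking $\zeta=0$ gives $T^{n+1}r^*=\xi_k$. If $\zeta$ is not real, then $T^{n+1}g(w)$ is whichever of $x_k+\zeta\pm i/2$ lies in $F^\circ$. By Lemma~\ref{lem:edge}, therefore, $\dd(g(w),r^*)\ge k$ whenever $|w-w^*|<\eta$ and $w$ is not on the horizontal line $L$ through $w^*$.

Let $\Delta$ be the open disc with centre $r^*$ and radius $\eta/(2048|q|^2)$. Each point of $\Delta$ is $g(w)$ with $|1/w-1/w^*|<\eta/2048$. This forces $|w|<64$, and then
\[
|w-w^*|=|ww^*|\,|1/w-1/w^*|<\eta .
\]
So $\Delta\subset F^\circ$, and $\dd(\cdot,r^*)\ge k$ on $\Delta\setminus g(L)$. As $g$ is a M\"obius map, $g(L)$ lies on a circle or line through $r^*$. Its tangent at $r^*$ cuts $\Delta$ into two open half-discs, at least one of which misses $g(L)$. Take $C_k=\max(32H(\xi_k),2048/\eta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:dim}

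Let $U_k$ be the interior of the set of $z\in F$ for which some rational $r\in F$ satisfies $|z-r|\le\psi(H(r))$ and $\dd(z,r)\ge k$. A point lying in every $U_k$ has infinitely many digits, so it is irrational. Therefore
\[
\bigcap_{k\ge1}U_k\subset E(\psi)\subset W(\psi).
\]

\subsection*{Packing dimension}
Fix $k$. Every disc in $F^\circ$ contains rationals of arbitrarily large height, so the points $r^*$ of Proposition~\ref{prop} are dense in $F^\circ$. Each of them is the centre of a small half-disc contained in $U_k$. Thus $U_k$ is open and dense in $F^\circ$, and $E(\psi)$ is residual. By Baire's theorem, its intersection with a nonempty open subset of $F^\circ$ is not meagre, and so has packing dimension $2$.

\subsection*{Upper bound for the Hausdorff dimension}
We may assume $\lambda>2$. Let $2<\tau<\lambda$, so that $\psi(x)\le x^{-\tau}$ for large $x$. For each $q$, only $O(|q|^2)$ of the discs $|z-p/q|\le\psi(|q|)$ meet $F$. For every $R$, those with $|q|>R$ cover $W(\psi)$. Since $\sum_{q\ne0}|q|^{2-\tau s}$ converges for $s>4/\tau$, we get $\dim_HW(\psi)\le4/\tau$. Now let $\tau\to\lambda$.

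\subsection*{Lower bound for the Hausdorff dimension}
We need the standard count of rationals in a disc.

\begin{lemma}\label{lem:count}
There is an absolute constant $\kappa>0$ such that every disc $B$ of radius $\rho$ contains at least $\kappa\rho^2Q^4$ rationals with $Q/2<H(r)\le Q$, once $Q$ is large enough in terms of $B$.
\end{lemma}

\begin{proof}
Let $N(Q)$ count the pairs $p,q\in\Z[i]$ with $0<|q|\le Q$ and $p\in qB$. The disc $qB$ contains $\pi\rho^2|q|^2+O(|q|)$ Gaussian integers. So $N(Q)/Q^4$ is bounded on $(0,\infty)$ and tends to $\pi^2\rho^2/2$. By M\"obius inversion in $\Z[i]$, the number of coprime pairs is $\sum_d\mu(d)N(Q/|d|)$, where $d$ runs over the nonzero Gaussian integers up to units. Each rational comes from four coprime pairs. By dominated convergence, the number of rationals in $B$ of height at most $Q$ is asymptotic to $c\rho^2Q^4$, where
\[
c=\frac{\pi^2}8\sum_d\frac{\mu(d)}{|d|^4}=\frac{\pi^2}8\prod_{d\text{ prime}}\bigl(1-|d|^{-4}\bigr)>0 .
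\]
Subtract the count for $Q/2$ and take $\kappa=c/2$.
\end{proof}

We may assume $\lambda<\infty$. Fix $\tau>\max(\lambda,2)$ and $0<s<4/\tau$. Since $\tau>\lambda$, we have $\limsup_{x\to\infty}x^\tau\psi(x)=\infty$. So for each $k$ there are arbitrarily large $Q$ with
\begin{equation}\label{eq:scale}
\psi(C_kQ)\ge3Q^{-\tau}.
\end{equation}

We construct nested families $\mathcal B_k$, each consisting of $M_k$ disjoint closed discs of radius $\rho_k$. Let $\mathcal B_0$ consist of any one closed disc in $F^\circ$. Given $\mathcal B_{k-1}$, take $Q=Q_k$ satisfying \eqref{eq:scale}, and put
\[
\rho_k=Q^{-\tau},\qquad m_k=\lceil\kappa\rho_{k-1}^2Q^4/4\rceil,\qquad M_k=m_kM_{k-1}.
\]
Since $\tau>2$ and $\tau s<4$, we can take $Q$ so large that
\begin{equation}\label{eq:large}
Q^{-2}<\rho_{k-1},\qquad 3\rho_k\le\frac{Q^{-2}}{\max(C_k,4)},\qquad M_k\ge\rho_k^{-s},
\end{equation}
and that Lemma~\ref{lem:count} applies to the concentric disc $\frac12B$ of half the radius, for each $B\in\mathcal B_{k-1}$.

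In each $\frac12B$ select $m_k$ rationals $r$ with $Q/2<H(r)\le Q$. The open discs $A_r$ with centre $r$ and radius $Q^{-2}/2$ are pairwise disjoint, and each lies in the corresponding $B$.

Apply Proposition~\ref{prop} to each selected $r$. By \eqref{eq:large} we may shrink the half-disc at $r^*$ to radius $3\rho_k$. It then lies in $U_k$, because $3\rho_k\le\psi(C_kQ)\le\psi(H(r^*))$. It also lies in $A_r$, because
\[
|r^*-r|+3\rho_k\le Q^{-2}/5+Q^{-2}/4<Q^{-2}/2.
\]
Choose a closed disc $D_r$ of radius $\rho_k$ inside this half-disc. The discs $D_r$ form $\mathcal B_k$.

The compact set $K=\bigcap_k\bigcup_{B\in\mathcal B_k}B$ lies in every $U_k$, hence in $E(\psi)$. Let $\nu$ be the probability measure on $K$ that gives mass $1/M_k$ to each disc of $\mathcal B_k$. Let $X$ be a Borel set of diameter $\delta\in(0,\rho_1)$, and choose $k\ge2$ with $\rho_k\le\delta<\rho_{k-1}$. If $D_r\in\mathcal B_k$ meets $X$, then $A_r$ lies within distance $\delta+Q_k^{-2}$ of a fixed point of $X$. Comparing areas, there are at most $4(1+\delta Q_k^2)^2\le8(1+\delta^2Q_k^4)$ such $r$. Using \eqref{eq:large} and $s<2$, we get
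\[
\nu(X)\le\frac8{M_k}+\frac{8\delta^2Q_k^4}{m_kM_{k-1}}
\le8\rho_k^s+\frac{32}\kappa\,\delta^2\rho_{k-1}^{s-2}
\le\Bigl(8+\frac{32}\kappa\Bigr)\delta^s .
\]
By the mass distribution principle, $\dim_HK\ge s$. Let $s\to4/\tau$ and then $\tau\to\max(\lambda,2)$. This shows that $E(\psi)$ has Hausdorff dimension at least $\min(4/\lambda,2)$ inside every disc in $F^\circ$, and completes the proof of Theorem~\ref{thm}. \qed

\end{document}
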